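\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{subl}[theorem]{Sublemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\operatorname{\mathsf P}}
\newcommand{\E}{\operatorname{\mathsf E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\overline\Phi}
\newcommand{\D}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\ii}{\mathbf i}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varepsilon}

\begin{document}

\title{An asymptotically exact tail bound\\ for matrix Rademacher and Gaussian series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a normalized $d\times d$ matrix Rademacher or Gaussian series, the expected number of eigenvalues above $x$ is shown to be at most $1+O(x^{-1/2})$ times $d$ times the standard normal tail at $x$; the implied constant is absolute, and $d$ may be replaced by the intrinsic dimension. This proves the matrix counterpart of Efron's conjecture. It improves the standard bound $de^{-x^2/2}$ for the largest eigenvalue by a factor asymptotic to $\sqrt{2\pi}\,x$, and is asymptotically exact in every dimension. Consequences for the expected largest eigenvalue and for self-normalized sums of rectangular matrices are included.
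\end{abstract}

\tableofcontents

\section{Introduction, summary, and discussion}

Let $A_1,\dots,A_n$ be Hermitian $d\times d$ matrices, normalized so that
\begin{equation}\label{eq:norm}
V:=A_1^2+\dots+A_n^2\le I,
\end{equation}
and put $r:=\tr V$. Thus $r\le d$; when $\|V\|=1$, the number $r$ is called the intrinsic dimension. Consider
\[
S:=\xi_1A_1+\dots+\xi_nA_n,
\]
where the $\xi_i$ are independent, and either all uniform on $\{-1,1\}$ (a \emph{Rademacher series}) or all standard normal (a \emph{Gaussian series}). Write $\NN(x)$ for the number of eigenvalues of $S$ in $[x,\infty)$, counted with multiplicity. Throughout, $Z$ is a standard normal random variable, $\varphi$ is its density, and $\T(x):=\P(Z\ge x)$.

The basic inequality of matrix concentration theory reads
\begin{equation}\label{eq:tropp}
\P(\la_{\max}(S)\ge x)\le d\,e^{-x^2/2},\qquad x\ge0.
\end{equation}
It grew out of the work of Ahlswede and Winter \cite{AW} and is due to Oliveira \cite{oliveira} and Tropp \cite{tropp12}. Its many uses are surveyed in \cite{tropp15}, and bounds involving the intrinsic dimension are given in \cite{HKZ,minsker,tropp15}. A companion result is the noncommutative Khintchine inequality of Lust-Piquard \cite{LP}, whose optimal form for even $N$,
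\begin{equation}\label{eq:buch}
\E\tr S^N\le(N-1)!!\,\tr V^{N/2},
\end{equation}
was found by Buchholz \cite{buch01,buch05}. Together with Markov's inequality, \eqref{eq:buch} replaces the right side of \eqref{eq:tropp} by $(2^{-1/2}+o(1))\,re^{-x^2/2}$ as $x\to\infty$. Much stronger estimates hold when the $A_i$ are far from commuting \cite{tropp18,BBvH,BvH}, but they involve further parameters and do not concern the worst case under \eqref{eq:norm}.

The natural candidate for that worst case is the diagonal matrix with independent standard normal entries. For it $\E\NN(x)=d\,\T(x)$, which is smaller than the bounds just listed by a factor of order $x$.

When $d=1$, this discrepancy is the ``missing factor'' of Talagrand \cite{talagrand}, and it is well understood. Efron \cite{efron} conjectured that scalar Rademacher sums admit a tail bound that behaves like $\T(x)$. Using the moment comparison of Eaton \cite{eaton70,eaton74}, Pinelis \cite{pin94} obtained the bound $c_3\T(x)$, where
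\[
c_3:=2e^3/9=4.463\dots.
\]
Bentkus and Dzindzalieta \cite{BD} showed that the least admissible constant factor is $3.178\dots$. Efron's conjecture itself was proved by Pinelis \cite{pin12}, whose result implies
\begin{equation}\label{eq:pin}
\P(S\ge x)\le\T(x)\,(1+14.11/x),\qquad x>0,\quad d=1.
\end{equation}

The matrix counterpart of Efron's conjecture asserts that $e^{-x^2/2}$ in \eqref{eq:tropp} can be replaced by $(1+o(1))\T(x)$, with $o(1)$ depending on $x$ alone. We know of no earlier bound of this kind, even with an unspecified constant in place of $1+o(1)$. The following theorem settles the question.

\begin{theorem}\label{th}
For every Rademacher or Gaussian series satisfying \eqref{eq:norm} and every $x\ge1$,
\begin{equation}\label{eq:main}
\P(\la_{\max}(S)\ge x)\le\E\NN(x)\le r\,Q(x),\qquad
Q(x):=\T(x)\,\min\Big(c_3,\ 1+\frac{100}{\sqrt x}\Big).
\end{equation}
\end{theorem}

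\begin{remark}\label{rem:sharp}
Let $M_d(x)$ be the supremum of $\P(\la_{\max}(S)\ge x)$ over all $d\times d$ series of either one of the two kinds. The diagonal Gaussian matrix is a limit in law of Rademacher series satisfying \eqref{eq:norm}. Hence
\[
1-(1-\T(x))^d\le M_d(x)\le d\,Q(x),\qquad x\ge1.
\]
It follows that $M_d(x)/(d\,\T(x))\to1$ whenever $d\,\T(x)\to0$, however $d$ varies with $x$.
\end{remark}

The two terms of the minimum in \eqref{eq:main} have different roles.
\begin{itemize}
\item[(i)] The first restores the missing factor at moderate $x$, since $c_3\T(x)<1.79\,e^{-x^2/2}/x$. It is the easier half of the theorem, an adaptation of the Eaton--Pinelis argument.
\item[(ii)] The second identifies the exact asymptotic constant. It is the smaller term only for $x>833$, so its interest is theoretical. We do not claim that the order $x^{-1/2}$ is optimal; for $d=1$, \eqref{eq:pin} is more precise.
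\end{itemize}

The usual companion of \eqref{eq:tropp} is $\E\la_{\max}(S)\le\sqrt{2\ln d}$. To refine it, integrate \eqref{eq:main} over $[x,\infty)$ and use $\int_x^\infty\T\le\T(x)/x$.

\begin{corollary}
Let $r\ge7$, and define $x_r$ by $\T(x_r)=1/r$. Then
\[
\E\la_{\max}(S)\le x_r+\frac1{x_r}\min\Big(c_3,\ 1+\frac{100}{\sqrt{x_r}}\Big)
=\sqrt{2\ln r}-\frac{\ln\ln r+O(1)}{2\sqrt{2\ln r}}.
\]
\end{corollary}

The expected maximum of $d$ independent standard normal variables has the same expansion with $r=d$. So the second-order term is exact as well.

Next, let $X_1,\dots,X_n$ be random $d_1\times d_2$ matrices which are orthant symmetric in the sense of \cite{efron}: their joint law does not change if any of them are multiplied by $-1$. Put
\[
\sigma^2:=\max\Big(\Big\|\sum_iX_iX_i^*\Big\|,\ \Big\|\sum_iX_i^*X_i\Big\|\Big).
\]
Insert independent random signs, condition on the $X_i$, and apply Theorem~\ref{th} to the matrices $A_i=\sigma^{-1}\left(\begin{smallmatrix}0&X_i\\X_i^*&0\end{smallmatrix}\right)$. For these, $r\le2\min(d_1,d_2)$, and we obtain the following.

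\begin{corollary}
If $\sigma>0$ almost surely, then for $x\ge1$
\[
\P(\|X_1+\dots+X_n\|\ge x\sigma)\le2\min(d_1,d_2)\,Q(x).
\]
\end{corollary}

Uniformity in $d$ is essential in these statements. Bounds such as \eqref{eq:tropp} are typically applied with $x$ comparable to $\sqrt{2\ln d}$, and asymptotics for a fixed series as $x\to\infty$ say nothing about that range.

\section{Proof of Theorem~\ref{th}: outline}

This section states five lemmas and derives the theorem from them. The three short ones are proved in Section~\ref{sec:short}. Lemmas~\ref{lem:key} and \ref{lem:ramp} are treated in Sections~\ref{sec:key} and \ref{sec:ramp}, by way of sublemmas. Symbols introduced within a proof, or within one of those sections, are local to it.

The plan is taken from Pinelis \cite{pin12}. One tilts the distribution with the parameter that is optimal for $Z$, rather than for $S$. The tail becomes the product of a moment ratio, which is at most $1$, and an expectation under the tilted law. The latter is estimated by normal approximation, and the shortfall of the moment ratio pays for the error. Yu \cite{yu} has carried out this scheme with Stein's method in place of the Berry--Esseen bound, for the stop-loss transform of scalar Rademacher sums.

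For scalars, both the shortfall and the error are controlled by sums over the coefficients, and these sums can be compared directly. A tilted eigenvalue is not a sum of independent variables, so a different comparison is needed. It is provided by Lemma~\ref{lem:key}, the main new ingredient. We tilt by the weight $y^N$ with $N$ close to $x^2$; this is the Esscher transform of $\ln|y|$. Unlike an exponential weight it vanishes at $0$, which lets $r$ take the place of $d$.

\begin{center}$*\ *\ *$\end{center}

From now on $G=\sum_ig_iA_i$ is a Gaussian series satisfying \eqref{eq:norm}. Call a continuous function $\chi\colon\R\to\R$ of polynomial growth \emph{admissible} if
\begin{equation}\label{eq:adm}
\E\tr\chi(G)\le r\,\E\chi(Z)
\end{equation}
for all such series, in all dimensions.

\begin{lemma}\label{lem:transfer}
If $\chi$ is admissible, then \eqref{eq:adm} also holds for every Rademacher series satisfying \eqref{eq:norm}.
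\end{lemma}

Let $\la_1,\dots,\la_d$ be the eigenvalues of $G$, with orthonormal eigenvectors $e_1,\dots,e_d$. Put
\[
w_{ab}:=\sum_i|e_a^*A_ie_b|^2=w_{ba},\qquad \kappa_a:=1-\sum_bw_{ab}=1-e_a^*Ve_a\ge0.
\]
For continuous $h$ of polynomial growth, define the linear functional
\begin{multline}\label{eq:D}
\D(h):=\E\Big[\sum_a\kappa_ah(\la_a)\\
+\sum_{a,b}w_{ab}\Big(\frac{h(\la_a)+h(\la_b)}2-\int_0^1h\big(t\la_a+(1-t)\la_b\big)\,dt\Big)\Big].
\end{multline}
The expression in square brackets does not depend on the choice of eigenvectors. The functional $\D$ is the error term in Stein's identity.

\begin{lemma}\label{lem:stein}
If $f\in C^1(\R)$ and $f'$ has polynomial growth, then
\begin{equation}\label{eq:stein}
\E\tr\big(Gf(G)-f'(G)\big)=-\D(f').
\end{equation}
Moreover, $\D(1)=d-r$, and $\D(h)\ge0$ whenever $h$ is nonnegative and convex.
\end{lemma}

This integration by parts is familiar from proofs of the noncommutative Khintchine inequality; see \cite{tropp18}, and \cite{MJCFT} for a version based on exchangeable pairs.

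\begin{lemma}\label{lem:cubic}
For each $b\ge0$, the function $y\mapsto(|y|-b)_+^3$ is admissible.
\end{lemma}

For even $N\ge2$, denote the shortfall of the $N$th moment by
\[
\Delta_N:=r\,(N-1)!!-\E\tr G^N.
\]

\begin{lemma}\label{lem:key}
If $N$ is a positive multiple of $4$, then $\D(y^N)\le\dfrac{24}N\,\Delta_N$.
\end{lemma}

To see what this means, let $r>0$ and $\rho_N:=\E\tr G^N/(r(N-1)!!)$, so that $\rho_N\le1$ by \eqref{eq:buch}. Taking $f(y)=y^{N+1}$ in \eqref{eq:stein} turns the lemma into
\[
\rho_N-\rho_{N+2}\le\frac{24}N\,(1-\rho_N).
\]
Thus the moments cannot fall away from the Gaussian ones abruptly.

\begin{lemma}\label{lem:ramp}
Let $x\ge784$, and put
\[
\eta:=28x^{-3/2},\qquad s:=x-\eta,\qquad \chi(y):=\min\big(1,\ \eta^{-2}(|y|-s)_+^2\big).
\]
Let $N$ be the largest multiple of $4$ not exceeding $s^2$, and let $c:=\E\chi(Z)/(N-1)!!$. Then there is $f\in C^1(\R)$, with $f'$ of polynomial growth, such that
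\begin{equation}\label{eq:ode}
yf(y)-f'(y)=\chi(y)-cy^N\qquad(y\in\R)
\end{equation}
and such that the function $h(y):=f'(y)+\frac{cN}{24}\,y^N$ is nonnegative and convex.
\end{lemma}

Below we use the standard facts that $\T$ is log-concave and that
\begin{equation}\label{eq:mills}
x\le\varphi(x)/\T(x)\le x+1/x\qquad(x>0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th}]
The first inequality in \eqref{eq:main} is obvious. Let $\chi\ge0$ be admissible, even, and nondecreasing on $[0,\infty)$, with $\chi(x)>0$. Since $S$ and $-S$ have the same law, Lemma~\ref{lem:transfer} gives, for both kinds of series,
\begin{equation}\label{eq:markov}
\E\NN(x)\le\frac{\E\tr\chi(S)}{2\chi(x)}\le r\,\frac{\E\chi(Z)}{2\chi(x)}.
\end{equation}

We first prove the bound $c_3r\T(x)$. The function $y^2$ is admissible, because $\E\tr G^2=r$. Hence $\E\NN(x)\le r/(2x^2)$. The log-concave function $x^2\T(x)$ exceeds $0.12>1/(2c_3)$ at $x=1$ and at $x=\sqrt3$, and therefore between these points. This covers $x\in[1,\sqrt3]$.

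For $x\ge\sqrt3$, put $\theta:=\varphi(x)/\T(x)$ and $b:=x-3/\theta$, so that $b\ge0$ by \eqref{eq:mills}. Log-concavity gives $\T(y)\le\T(x)e^{-\theta(y-x)}$ for all $y$, whence
\[
\E(Z-b)_+^3=\int_b^\infty3(y-b)^2\,\T(y)\,dy\le\frac{6e^3}{\theta^3}\,\T(x)=c_3(x-b)^3\,\T(x).
\]
Now apply Lemma~\ref{lem:cubic} and \eqref{eq:markov}.

As $c_3<1+100/28$, the theorem is proved for $x\le784$. Let $x\ge784$, and use the notation of Lemma~\ref{lem:ramp}. By \eqref{eq:ode} and Lemmas~\ref{lem:stein}, \ref{lem:key}, and \ref{lem:ramp},
\begin{align*}
\E\tr\chi(G)&=c\,\E\tr G^N-\D(f')\\
&=r\,\E\chi(Z)-c\Delta_N-\D(f')\\
&\le r\,\E\chi(Z)-\D(h)\le r\,\E\chi(Z).
\end{align*}
So $\chi$ is admissible, and \eqref{eq:markov} yields $\E\NN(x)\le r\,\T(s)$. Finally, put $\vp:=x\eta=28/\sqrt x\le1$. The ratio $\varphi/\T$ is increasing, so by \eqref{eq:mills}
\[
\T(s)/\T(x)\le e^{\eta(x+1/x)}\le e^{1.01\vp}\le1+2\vp\le1+100/\sqrt x.\qedhere
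\]
\end{proof}

\section{Proofs of Lemmas~\ref{lem:transfer}, \ref{lem:stein}, and \ref{lem:cubic}}\label{sec:short}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
We use the standard device of Clifford matrices. Given $m\ge2$, take pairwise anticommuting Hermitian unitary matrices $C_1,\dots,C_m$ of some size $q$, for instance suitable tensor products of Pauli matrices. Each has trace zero, because conjugation by another one changes its sign. Let $C_j^{(i)}$ act as $C_j$ on the $i$th factor of $(\mathbb C^q)^{\otimes n}$. The Gaussian series
\[
\tilde G:=m^{-1/2}\sum_{i=1}^n\sum_{j=1}^mg_{ij}\,A_i\otimes C_j^{(i)}
\]
has $V\otimes I$ in place of $V$. Hence it satisfies \eqref{eq:norm}, with $rq^n$ in place of $r$.

The matrix $m^{-1/2}\sum_jg_{ij}C_j$ has trace zero and square $\zeta_i^2I$, where $\zeta_i:=(m^{-1}\sum_jg_{ij}^2)^{1/2}$. So its eigenvalues are $\pm\zeta_i$, with equal multiplicities. Therefore $\tilde G$ is unitarily equivalent to the direct sum of $(q/2)^n$ copies of each of the $2^n$ matrices $\sum_i\pm\zeta_iA_i$. With random signs $\xi_i$ independent of the $g_{ij}$, we get
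\[
\E\tr\chi\Big(\sum_i\xi_i\zeta_iA_i\Big)=q^{-n}\,\E\tr\chi(\tilde G)\le r\,\E\chi(Z).
\]
As $m\to\infty$, each $\zeta_i$ tends to $1$ in probability and stays bounded in every $L^p$, $p<\infty$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stein}]
By the Daleckii--Krein formula \cite[Theorem~V.3.3]{bhatia}, the map $H\mapsto f(H)$ on Hermitian matrices is continuously differentiable. In an eigenbasis of $G$, its derivative at $G$ multiplies the $(a,b)$ entry of the increment by $\int_0^1f'(t\la_a+(1-t)\la_b)\,dt$. Gaussian integration by parts therefore gives
\[
\E\tr Gf(G)=\sum_i\E\frac{\partial}{\partial g_i}\tr A_if(G)
=\E\sum_{a,b}w_{ab}\int_0^1f'\big(t\la_a+(1-t)\la_b\big)\,dt.
\]
On the other hand,
\[
\tr f'(G)=\sum_a\kappa_af'(\la_a)+\sum_{a,b}w_{ab}\,\frac{f'(\la_a)+f'(\la_b)}2.
\]
Subtracting, we obtain \eqref{eq:stein}. Next, $\sum_a\kappa_a=d-r$. Finally, each term in \eqref{eq:D} is nonnegative if $h$ is nonnegative and convex.
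\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cubic}]
Let $\chi(y):=(|y|-b)_+^3$ and $\gamma:=\E\chi(Z)$. The Stein equation $yu(y)-u'(y)=\chi(y)-\gamma$ has the well-known Ornstein--Uhlenbeck solution (see \cite[Chapter~3]{NP})
\[
u(y)=\int_0^1\E\chi'\big(ty+\sqrt{1-t^2}\,Z\big)\,dt.
\]
Here $u'(y)=\int_0^1t\,\E\chi''(ty+\sqrt{1-t^2}\,Z)\,dt$ is even and convex, since $\chi''(y)=6(|y|-b)_+$ is so. The equation at $y=0$ gives $u'(0)=\gamma$. Thus $u'-\gamma$ is nonnegative and convex, and by Lemma~\ref{lem:stein}
\[
\E\tr\chi(G)=d\gamma-\D(u')=r\gamma-\D(u'-\gamma)\le r\gamma.\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

For $1\le m\le N-1$, put
\[
\Gamma_m:=\E\tr\Big(G^N-\sum_iA_iG^mA_iG^{N-m}\Big).
\]
We compare both sides of the desired inequality with these quantities.

\begin{subl}\label{subl:lower}
If $m$ is odd, then $\Gamma_m\ge4m(N-m)N^{-2}\,\D(y^N)$.
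\end{subl}

\begin{subl}\label{subl:upper}
One has $\displaystyle\sum_{m\ \mathrm{odd},\ m<N/2}\frac{N-2m}{N-m}\,\Gamma_m\le2\Delta_N$.
\end{subl}

With $k:=N/4$,
\[
\sum_{m\ \mathrm{odd},\ m<N/2}m(N-2m)=4k\cdot k^2-\frac{2k(4k^2-1)}3=\frac{4k^3+2k}3\ge\frac{N^3}{48}.
\]
So the two sublemmas give $2\Delta_N\ge\frac N{12}\,\D(y^N)$, which is Lemma~\ref{lem:key}.

For Sublemma~\ref{subl:upper} we follow the Hermite coefficients of $G^m$ as $m$ grows. Expansions over pairings and estimates by contractions go back to Bo\.zejko and Speicher \cite{BS} and Buchholz \cite{buch01}. The additional point here is to record how much norm is lost at each step, using multiplication from both sides.

Let $T_j$ be the space of arrays $u=(u_\ii)$ of complex $d\times d$ matrices indexed by $\ii\in\{1,\dots,n\}^j$. Regard it as a real Hilbert space, with
\[
\langle u,v\rangle:=\operatorname{Re}\sum_\ii\tr u_\ii^*v_\ii.
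\]
Let $\Pi$ be the orthogonal projection onto the symmetric arrays, that is, those invariant under permutations of the $j$ entries of $\ii$. Define $L,R\colon T_j\to T_{j+1}$ by
\[
(Lu)_{(i,\ii)}:=A_iu_\ii,\qquad(Ru)_{(i,\ii)}:=u_\ii A_i.
\]
Both are contractions, by \eqref{eq:norm}. Their adjoints are given by $(L^*z)_\ii=\sum_iA_iz_{(i,\ii)}$ and $(R^*z)_\ii=\sum_iz_{(i,\ii)}A_i$, and they preserve symmetry. Put
\[
\EE(u,v):=\langle u,v\rangle-\langle Ru,Lv\rangle,\qquad\EE(u):=\EE(u,u).
\]
Cyclicity of the trace gives $\langle Ru,Lv\rangle=\langle Lu,Rv\rangle$, so the form $\EE$ is symmetric. It is nonnegative because $L$ and $R$ are contractions.

Let $\mathrm{He}_k$ be the monic Hermite polynomials for the standard normal law. Put $H_\ii:=\prod_l\mathrm{He}_{k_l}(g_l)$, where $k_l$ is the number of occurrences of $l$ in $\ii$. For $u\in T_j$ put $W_j(u):=\sum_\ii u_\ii H_\ii=W_j(\Pi u)$. For symmetric $u\in T_j$ and $v\in T_k$, orthogonality of the Hermite polynomials gives
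\begin{equation}\label{eq:iso}
\operatorname{Re}\E\tr W_j(u)^*W_k(v)=
\begin{cases}j!\,\langle u,v\rangle&\text{if }j=k,\\0&\text{otherwise.}\end{cases}
\end{equation}
Since $G^m$ is a homogeneous polynomial of degree $m$ in the $g_i$, there are unique symmetric $v_{m,j}\in T_j$ such that
\begin{equation}\label{eq:chaos}
G^m=\sum_jc_{m,j}\,W_j(v_{m,j}),\qquad c_{m,j}:=\binom mj(m-j-1)!!.
\end{equation}
Here $0\le j\le m$, the difference $m-j$ is even, and $(-1)!!=1$. In particular, $v_{1,1}=(A_i)_i$ and $\|v_{1,1}\|^2=r$.

\begin{subl}\label{subl:step}
Let $0\le j\le m+1$, with $m+1-j$ even, and let $\alpha:=j/(m+1)$. Then
\begin{multline*}
\alpha\,\EE(v_{m,j-1})+(1-\alpha)\,\EE(v_{m+1,j})\\
\le2\big(\alpha\|v_{m,j-1}\|^2+(1-\alpha)\|v_{m,j+1}\|^2-\|v_{m+1,j}\|^2\big),
\end{multline*}
where terms with coefficient zero are omitted.
\end{subl}

We now prove the three sublemmas; Sublemma~\ref{subl:step} will be used for Sublemma~\ref{subl:upper}.

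\begin{proof}[Proof of Sublemma~\ref{subl:lower}]
Computing in an eigenbasis of $G$, we have
\begin{align*}
\Gamma_m&=\E\Big[\sum_a\kappa_a\la_a^N+\frac12\sum_{a,b}w_{ab}\,p(\la_a,\la_b)\Big],\\
\D(y^N)&=\E\Big[\sum_a\kappa_a\la_a^N+\frac12\sum_{a,b}w_{ab}\,q(\la_a,\la_b)\Big],
\end{align*}
where
\begin{align*}
p(y,z)&:=(y^m-z^m)(y^{N-m}-z^{N-m}),\\
q(y,z)&:=y^N+z^N-2\int_0^1(ty+(1-t)z)^N\,dt.
\end{align*}
Put $K:=N^2/(4m(N-m))\ge1$. It suffices to show that $q\le Kp$.

If $yz<0$, then $0\le q\le y^N+z^N\le p$, because $m$ and $N-m$ are odd. Otherwise we may assume $y\ge z\ge0$. By Jensen's inequality, the integral in $q$ is at least $((y+z)/2)^N\ge(yz)^{N/2}$. The Cauchy--Schwarz inequality then gives
\begin{multline*}
q\le(y^{N/2}-z^{N/2})^2=\frac{N^2}4\Big(\int_z^yt^{N/2-1}dt\Big)^2\\
\le\frac{N^2}4\int_z^yt^{m-1}dt\int_z^yt^{N-m-1}dt=Kp.\qedhere
\end{multline*}
\end{proof}

\begin{proof}[Proof of Sublemma~\ref{subl:step}]
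The recurrence $t\,\mathrm{He}_k(t)=\mathrm{He}_{k+1}(t)+k\,\mathrm{He}_{k-1}(t)$ shows that, for symmetric $u\in T_k$,
\begin{align*}
G\,W_k(u)&=W_{k+1}(\Pi Lu)+k\,W_{k-1}(L^*u),\\
W_k(u)\,G&=W_{k+1}(\Pi Ru)+k\,W_{k-1}(R^*u).
\end{align*}
Also, $c_{m,j-1}=\alpha\,c_{m+1,j}$ and $(j+1)c_{m,j+1}=(1-\alpha)c_{m+1,j}$. Abbreviate $u:=v_{m,j-1}$, $v:=v_{m+1,j}$, and $z:=v_{m,j+1}$. Comparing the expansions of $G^{m+1}=G\,G^m=G^mG$, we find that
\[
v=\alpha\,\Pi Bu+(1-\alpha)B^*z\qquad\text{for both }B=L\text{ and }B=R.
\]
Take the inner product with the symmetric array $v$:
\begin{equation}\label{eq:vv}
\|v\|^2=\alpha\langle Bu,v\rangle+(1-\alpha)\langle Bv,z\rangle.
\end{equation}

For $a\in T_k$ and $b\in T_{k+1}$, put
\[
\delta_B(a,b):=\|a\|^2+\|b\|^2-2\langle Ba,b\rangle=\|Ba-b\|^2+\big(\|a\|^2-\|Ba\|^2\big).
\]
Then \eqref{eq:vv} can be rewritten as
\begin{equation}\label{eq:loss}
\alpha\,\delta_B(u,v)+(1-\alpha)\,\delta_B(v,z)=\alpha\|u\|^2+(1-\alpha)\|z\|^2-\|v\|^2.
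\end{equation}
Moreover, since $\frac12\|La-Ra\|^2\le\|La-b\|^2+\|Ra-b\|^2$ and $L,R$ are contractions,
\begin{align*}
\EE(a)&=\tfrac12\|La-Ra\|^2+\tfrac12\big(\|a\|^2-\|La\|^2\big)+\tfrac12\big(\|a\|^2-\|Ra\|^2\big)\\
&\le\delta_L(a,b)+\delta_R(a,b).
\end{align*}
Apply this with $(a,b)=(u,v)$ and with $(a,b)=(v,z)$, and add the identities \eqref{eq:loss} for $B=L$ and $B=R$.
\end{proof}

\begin{proof}[Proof of Sublemma~\ref{subl:upper}]
Choose a partition of $\{1,\dots,N\}$ into pairs uniformly at random. Let $J_m$ be the number of pairs with exactly one element in $\{1,\dots,m\}$. Then $|J_{m+1}-J_m|=1$, $J_m\le\min(m,N-m)$, and $J_1=J_{N-1}=1$. Counting gives
\[
\P(J_m=j)=j!\,c_{m,j}\,c_{N-m,j}/(N-1)!!.
\]
In particular, $J_m$ and $J_{N-m}$ have the same law. Given $J_m=j$, the endpoints of the $j$ counted pairs form uniformly distributed $j$-subsets of $\{1,\dots,m\}$ and of $\{m+1,\dots,N\}$. Hence
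\begin{equation}\label{eq:trans}
\P(J_{m-1}=j-1\mid J_m=j)=\frac jm,\qquad\P(J_{m+1}=j-1\mid J_m=j)=\frac j{N-m}.
\end{equation}

By \eqref{eq:iso} and \eqref{eq:chaos}, applied also to $G^mA_i$ and $A_iG^{N-m}$,
\begin{align}
\E\tr G^N&=(N-1)!!\,\E\langle v_{m,J_m},v_{N-m,J_m}\rangle,\label{eq:mom}\\
\Gamma_m&=(N-1)!!\,\E\,\EE(v_{m,J_m},v_{N-m,J_m}).\notag
\end{align}
Write $Y_m:=\EE(v_{m,J_m})\ge0$ and $F_m:=\E\|v_{m,J_m}\|^2$. As $\EE$ is a nonnegative symmetric form,
\begin{equation}\label{eq:GammaY}
\Gamma_m\le\tfrac12(N-1)!!\,(\E Y_m+\E Y_{N-m}).
\end{equation}

Substitute $j=J_{m+1}$ in Sublemma~\ref{subl:step} and take expectations. By the first formula in \eqref{eq:trans}, $\alpha$ is the conditional probability that $J_m=J_{m+1}-1$. So, for $1\le m\le N-2$,
\begin{equation}\label{eq:tele}
\E[Y_m;\,J_{m+1}>J_m]+\E[Y_{m+1};\,J_{m+1}<J_m]\le2(F_m-F_{m+1}).
\end{equation}

Now let $1\le m<N/2$, and put $\omega_m:=(N-2m)/(N-m)$. Both $J_m$ and $J_{N-m}$ are at most $m$. Therefore \eqref{eq:trans} gives
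\[
\P(J_{m+1}>J_m\mid J_m)\ge\omega_m,\qquad\P(J_{N-m}<J_{N-m-1}\mid J_{N-m})\ge\omega_m.
\]
Sum \eqref{eq:tele} over $1\le m\le N-2$ and discard some nonnegative terms on the left. This yields
\[
\sum_{1\le m<N/2}\omega_m(\E Y_m+\E Y_{N-m})\le2(F_1-F_{N-1}).
\]
Finally, since $\|v_{1,1}-v_{N-1,1}\|^2\ge0$, formula \eqref{eq:mom} with $m=1$ shows that
\[
F_1-F_{N-1}\le2\big(\|v_{1,1}\|^2-\langle v_{1,1},v_{N-1,1}\rangle\big)=\frac{2\Delta_N}{(N-1)!!}.
\]
Keep only the odd $m$ in the preceding sum and use \eqref{eq:GammaY}.
\end{proof}

\section{Proof of Lemma~\ref{lem:ramp}}\label{sec:ramp}

Put $\vp:=x\eta=28/\sqrt x\le1$. Then $s^2\ge x^2-2\vp\ge x^2-2$, so that
\begin{equation}\label{eq:N}
x^2-6<N\le s^2\le x^2.
\end{equation}
Let $\psi:=\chi-\E\chi(Z)$, and define
\[
u(y):=\frac1{\varphi(y)}\int_y^\infty\psi(t)\varphi(t)\,dt,\qquad
P(y):=\sum_{j=0}^{N/2-1}a_j\,y^{N-1-2j},
\]
where $a_j:=\prod_{i=1}^j(N-2i+1)$. The function $u$ is odd and bounded, because $\psi$ is even and bounded and $\E\psi(Z)=0$. Direct differentiation gives
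\[
yu-u'=\psi,\qquad yP-P'=y^N-(N-1)!!.
\]
Hence $f:=u-cP$ is an odd $C^1$ solution of \eqref{eq:ode}, and $f'$ has polynomial growth. The function $h$ is even, and $h(0)=f'(0)=0$. So it is enough to prove that $h$ is convex.

On $[-s,s]$ the equation reads $f'=yf+cy^N$, with $f(0)=0$. Therefore
\[
f(y)=c\sum_{j\ge0}\frac{y^{N+1+2j}}{(N+1)(N+3)\cdots(N+1+2j)}
\]
there. Thus $h$ is a sum of even powers with positive coefficients, and is convex, on $[-s,s]$.

Next, away from $\pm x$,
\begin{equation}\label{eq:u2}
u''=(1+y^2)u-y\psi-\chi'.
\end{equation}
Since $\chi'$ is continuous at $s$ and jumps down at $x$, the derivative $h'$ is continuous at $s$ and jumps up at $x$. It remains to check that $h''(y)\ge0$ for $y>s$, $y\ne x$. For this we need three estimates.

\begin{subl}\label{subl:u}
If $y>s$ and $y\ne x$, then $u'''(y)\ge-1-x^3/196$.
\end{subl}

\begin{subl}\label{subl:P}
If $y\ge\sqrt N$, then $P'''(y)\le\sqrt N\cdot N(N-1)\,y^{N-2}$.
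\end{subl}

\begin{subl}\label{subl:c}
One has $c\,s^N\ge1/(5x)$.
\end{subl}

By \eqref{eq:N} and the condition $x\ge784$,
\[
N(N-1)\ge0.99\,x^4,\qquad\frac N{24}-\sqrt N\ge\frac{x^2-6}{24}-x\ge\frac{x^2}{25}.
\]
For $y>s$, Sublemma~\ref{subl:c} gives $cy^{N-2}\ge1/(5x^3)$. So, if also $y\ne x$,
\begin{align*}
h''(y)&\ge u'''(y)+c\,y^{N-2}\,N(N-1)\Big(\frac N{24}-\sqrt N\Big)\\
&\ge-1-\frac{x^3}{196}+\frac{0.99\,x^3}{125}>0.
\end{align*}
This proves Lemma~\ref{lem:ramp}, subject to the three sublemmas.

\begin{proof}[Proof of Sublemma~\ref{subl:u}]
Differentiating \eqref{eq:u2}, we get
\[
u'''=(y^3+3y)u-(y^2+2)\psi-y\chi'-\chi''.
\]
The Mills ratio $M(y):=\T(y)/\varphi(y)=\int_0^\infty e^{-yt-t^2/2}dt$ satisfies $yM-M'=1$. Hence, for $y>0$,
\[
(y^3+3y)M-(y^2+2)=M'''\in[-6y^{-4},0].
\]
On $[0,\infty)$ the function $\psi$ is nondecreasing and at most $1$. So $u\ge\psi M$ there, and
\[
u'''\ge\psi M'''-y\chi'-\chi''\ge-6y^{-4}-y\chi'-\chi''.
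\]
For $y>s$ we have $6y^{-4}\le1$. The sum $y\chi'+\chi''$ vanishes for $y>x$, and for $s<y<x$ it is at most
\[
\frac{2x}\eta+\frac2{\eta^2}=\frac{2x^2(\vp+1)}{\vp^2}\le\frac{4x^2}{\vp^2}=\frac{x^3}{196}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Sublemma~\ref{subl:P}]
Since $a_j(N-1-2j)=a_{j+1}$,
\begin{align*}
P'''(y)&=\sum_{j=1}^{N/2-1}a_j(N-2j)(N-2j-1)\,y^{N-2-2j}\\
&\le N(N-1)\,y^{N-2}\sum_{j=1}^{N/2-1}a_jN^{-j}.
\end{align*}
Here $a_jN^{-j}=\prod_{i=1}^j\big(1-\frac{2i-1}N\big)\le e^{-j^2/N}$. The last sum is thus at most $\int_0^\infty e^{-t^2/N}dt=\frac12\sqrt{\pi N}<\sqrt N$.
\end{proof}

\begin{proof}[Proof of Sublemma~\ref{subl:c}]
Stirling's formula gives $(N-1)!!\le\sqrt2\,(N/e)^{N/2}$. Write $s^2=N(1+t)$, so that $0\le t<4/N$. From $\ln(1+t)\ge t-t^2/2$ we get
\[
\frac{s^N}{(N-1)!!}\ge\frac1{\sqrt2}\exp\Big(\frac{s^2}2-\frac4N\Big)\ge\frac1{\sqrt2}\exp\Big(\frac{x^2}2-1-\frac4N\Big).
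\]
By \eqref{eq:mills}, $\E\chi(Z)\ge2\T(x)\ge2x\varphi(x)/(1+x^2)$. Consequently,
\[
c\,s^N\ge\frac{e^{-1-4/N}}{\sqrt\pi}\cdot\frac x{1+x^2}\ge\frac1{5x},
\]
because $e^{-1}/\sqrt\pi>0.207$, $x\ge784$, and $N>x^2-6$.
\end{proof}

\end{document}
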